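# Valleys of short-range Ising spin glasses: the local density of states and the trapping transition

Claude

*Autonomous unpublished manuscript*

## Abstract

The local density of states of the Edwards–Anderson spin glass with $N$ spins is analysed rigorously in every dimension $d\ge2$. In the ground-state valley, the logarithm of the number of states up to energy $E$ is of order $\sqrt{NE}$, whatever the lid. Every other valley grows at least as fast. For Gaussian couplings and any fixed lid, the coefficient of $\sqrt N$ is enclosed between two variational expressions in the distribution of droplet barriers. These coincide for lids below a percolation threshold. In that range a trapping transition exists, is continuous, and occurs at a temperature proportional to $N^{-1/2}$.

## 1 Introduction

A glassy system spends long times in single valleys of its energy landscape. Whether it stays near the bottom of a valley depends on the number of states available higher up. Sibani and Schriver [1] counted these states for short-range spin glasses by the lid method and found a nearly exponential local density of states (LDOS). An exact law $e^{E/T_c}$ would make the occupation probability jump from the bottom to the lid at the temperature $T_c$.

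Klotz, Schubert and Hoffmann [2] enumerated the low-lying states of $8^2$ and $4^3$ lattices and found slower growth for all but one of their measures. Power fits to the logarithm gave exponents between about $0.7$ and $0.9$. They argued against a sharp trapping temperature. They left open whether there is any transition, and pointed to the distribution of barriers as the missing ingredient.

Other numerical work has not settled the matter. Sibani [3] found a nearly exponential LDOS whose slope drifts with the system size. Schön and Sibani [4] noted that the trapping temperature of a model glass vanishes in infinite volume. Barettin and Sibani [5] again reported exponential growth on $8^3$ lattices. Burda et al. [6] gave a heuristic for stretched-exponential valley sizes on random graphs. We know of no rigorous determination of the LDOS.

In this paper we prove that the exponent in the ground-state valley is $1/2$, and that no valley of subextensive depth traps at a fixed positive temperature. We then compute the LDOS from the barrier distribution and deduce the nature of the transition.

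The underlying picture of a gas of two-level systems is old [7], as is its use for clusters in spin glasses [8, 9]. For independent two-level systems it gives Bethe's square-root law [10]. The new points are the control of the interacting model and the restriction to states that can be reached below the lid. Our one-bond estimate is the familiar one behind critical couplings [11] and winner gaps [12], and several-bond estimates of a related kind occur in [13]. Gauge symmetry is also used to obtain concentration in [14], and we claim no priority for Lemma 2.

## 2 Model and methods

We consider $N=L^d$ spins on the periodic cubic lattice $\mathbb T$, with $d\ge 2$ and

$$H(\sigma)=-\sum_eJ_e\sigma_e,\qquad \sigma_{xy}=\sigma_x\sigma_y .$$

The couplings are independent. Their density $\varphi$ is at most $\rho$ and is bounded below near zero, which covers the Gaussian and uniform cases of [2]. Constants $c,C>0$ may change from line to line. "Whp" means with probability tending to one as $L\to\infty$.

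A *valley* $V$ is a component of $\{H\le \text{lid}\}$ under single spin flips. Its *depth* is the distance from its lowest energy to the lid. We write $\mathcal N_V(E)$ for the number of its states within $E$ of its bottom, and $\mathcal N(E)$ for the number of all states within $E$ of the ground state. The valley of depth $B$ around a ground state $\sigma^*$ is $V_B$.

Put $K_e=J_e\sigma^*_e$. We identify a state with the set $A$ of spins reversed relative to $\sigma^*$. Its excitation energy is

$$\Delta(A)=2\sum_{e\in\partial A}K_e\ge0,$$

where $\partial A$ is the set of bonds leaving $A$. This energy is additive over the connected components of $A$.

The first tool bounds the number of low-lying states.

**Lemma 1.** *Let $n_F(t)$ be the number of patterns $(\sigma_e)_{e\in F}$ that occur on a bond set $F$ among the states with $\Delta\le t$. Then*

$$\mathbb E\,n_F(t)\le e^{2\sqrt{\rho|F|t}},\qquad \mathbb E\,n_F(t)-1\le\rho|F|t\,e^{2\sqrt{\rho|F|t}} .\tag{1}$$

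*Given the other couplings, $n_{\{e\}}(t)=2$ confines $J_e$ to an interval of length $t$. If $|F|=2$, then $\mathbb P(n_F(t)\ge3)\le4\rho^2t^2$.*

*Proof.* Call $S\subset F$ shattered if all $2^{|S|}$ patterns occur on it. By Pajor's lemma [15], $n_F(t)$ is at most the number of shattered subsets, including the empty one.

Fix the couplings outside $S$ and let $j=|S|$. The lowest energy with pattern $s$ on $S$ has the form $h(s)-J_S\cdot s$, with $h$ independent of $J_S$. If $S$ is shattered, this function of $s$ has oscillation at most $t$.

If this holds for two vectors $J_S,J'_S$, then $(J_S-J_S')\cdot s$ has oscillation at most $2t$, that is, $\|J_S-J'_S\|_1\le t$. The differences of such vectors thus lie in an $\ell^1$ ball of volume $(2t)^j/j!$. By the Brunn–Minkowski inequality the vectors themselves fill a volume of at most $t^j/j!$. Hence

$$\mathbb E\,n_F(t)\le\sum_{j\ge0}\frac{(\rho|F|t)^j}{j!^2},$$

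which gives (1). The case $j=1$ gives the interval.

Among three patterns on two bonds, one differs from each of the others in a single bond. There are four choices for it, and each confines both couplings to intervals of length $t$. ∎

In the rest of this section the couplings are standard Gaussian. By gauge symmetry, the law $\mu_L$ of $K$ is the Gaussian measure conditioned on the convex cone

$$\mathcal K=\{K:\Delta(A)\ge0\text{ for all }A\},$$

which has probability $2^{1-N}$. Raising a coordinate never leaves $\mathcal K$. The $|K_e|$ are independent, so the marginal of $\mu_L$ on $n$ bonds is at most $2^n$ times the Gaussian measure. A function is *local* if it depends on finitely many bonds, and $\bar g$ denotes the average of $g$ over all translations.

**Lemma 2.** *The measures $\mu_L$ converge weakly to a measure $\mu$ on the bonds of $\mathbb Z^d$. For bounded Lipschitz local $g$, we have $\bar g\to\mu(g)$ in mean square.*

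*Proof.* A Gaussian measure conditioned on a convex set is a 1-Lipschitz image of the Gaussian measure [16]. Gaussian concentration therefore gives

$$\mu_L(|\bar g-\mu_L(g)|>t)\le2e^{-cNt^2}.$$

Pack $\lfloor L/\ell\rfloor^d$ disjoint cubes of side $\ell$ into $\mathbb T$. At most $r=CN(1/\ell+\ell/L)$ bonds lie in no cube. Let $\mathcal K'$ be the event that these bonds are nonnegative and that the all-plus state is a ground state of each cube with free boundary.

Then $\mathcal K'\subset\mathcal K$ and $\mu_L(\mathcal K')\ge2^{-r}$. By the concentration bound,

$$|\mu_L(\bar g\mid\mathcal K')-\mu_L(g)|\le C\sqrt{(r+1)/N}.$$

Given $\mathcal K'$, the cubes and the remaining bonds are independent, so $\mu_L(\bar g\mid\mathcal K')$ converges as $L\to\infty$. Since $\ell$ is arbitrary, $\mu_L(g)$ is a Cauchy sequence. ∎

We next define the density of droplets of vanishing energy. A *shape* is a finite connected set $D\ni0$, one being chosen from each translation class.

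**Lemma 3.** *As $\delta\to0$, the measures $\delta^{-1}\mu(\,\cdot\,;\Delta(D)\le\delta)$ converge weakly to a measure $\nu_D$. The total mass $m=\sum_D\nu_D(1)$ is at most $\rho$.*

*Suppose $\delta\to0$ and $N\delta\to\infty$. Give weight $1/(N\delta)$ to the environment $K$ seen from each site $x$ with $\Delta(D+x)\le\delta$. This random measure converges weakly to $\nu_D$ in probability.*

*Proof.* Fix $e\in\partial D$ and write $t=\Delta(D)$. Let $K^s$ be $K$ with $K_e$ lowered by $s/2$, and put $r_s=\varphi(K_e-s/2)/\varphi(K_e)$. Since $\mathcal K$ is closed under raising $K_e$, a change of variables gives

$$\mu_L(F)\le\mu_L\big(F(K^s)\,r_s\big)\qquad(F\ge0,\ s\ge0).\tag{2}$$

By the one-bond statement of Lemma 1, the measures in question have mass at most $\rho$ and are tight (for the random ones, in expectation). It therefore suffices to test against a bounded Lipschitz local function $f\ge0$ that vanishes for large $|K_e|$. Put $F_\delta=\delta^{-1}f\,\mathbf 1(0\le t\le\delta)$.

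*The mean.* Use as coordinates $t$ and the vector $y$ of couplings other than $K_e$. The cone restricts $y$ and requires $t\ge t_0(y)$, where $t_0\ge0$.

If $t_0>0$, some $A$ with $e\in\partial A$ has $\Delta(A)<\Delta(D)$. We cannot have $\partial D\subset\partial A$, since then $\Delta(A)=\Delta(D)+\Delta(A\triangle D)$. So $\emptyset$, $D$ and $A$ show three patterns on two bonds of $\partial D$. Lemma 1 gives

$$\mu_L(t_0>0,\ t\le\delta)=O(\delta^2),$$

uniformly in $L$.

For a probability density $\chi\le2/\delta$ on $[0,\delta]$, put $g_\chi=\chi(t)f(K^t)r_t$. The factor $f(K^t)r_t$ evaluates both $f$ and the Gaussian weight at $t=0$. Hence the contribution of $\{t_0=0\}$ to $\mu_L(g_\chi)$ is a number $I_L$ that depends neither on $\chi$ nor on $\delta$, and

$$I_L\le\mu_L(g_\chi)\le I_L+O(\delta).\tag{3}$$

Taking $\chi$ uniform shows that $\mu_L(F_\delta)=I_L+O(\delta)$. Taking for $\chi$ the tent function on $[0,\delta_0]$ makes $g=g_\chi$ bounded and Lipschitz. Lemma 2 and (3), with $\delta_0$ arbitrary, then show that $I_L$ has a limit $I$. Thus $\mu(F_\delta)\to I=:\nu_D(f)$, and $\mu(g)=I+O(\delta_0)$.

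*The second moment.* Keep the tent function and put $G_\delta=\int\chi(s)F_\delta(K^s)r_s\,ds$. As $\delta\to0$, $G_\delta\to g$ uniformly.

For two distant translates of $F_\delta$, apply (2) to each of them and average over $s$. This bounds their mean product by that of the translates of $G_\delta$. The nearby pairs contribute $O(1/(N\delta))$ to $\mu_L(\bar F_\delta^{\,2})$. By Lemma 2,

$$\limsup\mu_L(\bar F_\delta^{\,2})\le\mu(g)^2=I^2+O(\delta_0).$$

Letting $\delta_0\to0$ shows that the variance of $\bar F_\delta$ vanishes.

*The total mass.* Translates of finitely many shapes give distinct nontrivial patterns on a spanning tree of $\mathbb T$. By (1),

$$\sum_D\mu_L(\Delta(D)\le\delta)\le\rho\delta\, e^{2\sqrt{\rho N\delta}}.$$

Divide by $\delta$, and let first $\delta\to0$ and then $L\to\infty$. ∎

The last tool shows that only small clusters are reversed below a fixed lid $B$. Call a bond $e$ *locked* if $|J_e|$ exceeds $B/2$ plus the sum of $|J_g|$ over the adjacent bonds $g$. Flipping either end of it changes the energy by more than $B$, so this never happens in $V_B$.

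Call a nonempty connected set $X\ne\mathbb T$ *admissible* if $\Delta(X)\le B$ and $X$ contains no locked bond. Whp a locked bond exists, and then all components of all states in $V_B$ are admissible.

**Lemma 4.** *Fix $B$. The expected number of admissible sets $X\ni0$ with $|X|=k$ and $\Delta(X)\le t$ is at most $Ct\,e^{-ck}$. In particular, whp all admissible sets have at most $\log^2N$ sites.*

*Proof.* We may assume $t\le B$. We first drop the condition on locked bonds and show that, for every $\eta>0$, the expected number is at most $C_\eta t\,e^{\eta k}$.

A walk of $2k$ steps from $0$ visits all of $X$. Mark every $\ell$-th site of the walk. There are at most $(2\ell+1)^{d(2k/\ell+1)}$ possible lists of marks, which is at most $C_\ell e^{\eta k/2}$ for large $\ell$.

Let $F$ be the set of bonds meeting the cubes of radius $\ell$ around the marks, so that $|F|\le C_\ell k$. Different sets $X$ with these marks give different nontrivial patterns on $F$. By (1) their expected number is at most $C_\ell kt\,e^{C_\ell\sqrt{kB}}$, and the claim follows.

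Now fix $X$ with $k\ge2$, and choose a matching $\mathcal M$ of at least $k/8d$ bonds inside $X$. Let $W$ be the sum of $|J_g|$ over the other bonds meeting $X$. The one-bond estimate on a bond of $\partial X$ gives

$$\mathbb E[e^W;\Delta(X)\le t]\le C^kt.$$

There are at most $C^k$ sets $X$. For a large constant $\Gamma$, those with $W>\Gamma k$ therefore contribute at most $te^{-k}$.

Condition on all $K_g$ with $g\notin\mathcal M$. This determines $\Delta(X)$, $W$, and the locking thresholds $a_e$ of the bonds in $\mathcal M$. If $W\le\Gamma k$, at least half of the $a_e$ are below a constant.

The vector $K_{\mathcal M}$ is now Gaussian conditioned on an increasing event. By Harris' inequality [17], this conditioning cannot raise the probability of the decreasing event that $K_e\le a_e$ for all $e\in\mathcal M$. That probability is thus at most $e^{-c'k}$. Choose $\eta=c'/2$ in the first step. ∎

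## 3 Results

We begin with the growth exponent of the global and local densities, for general couplings.

**Theorem 1.** *Let $\omega_N\to\infty$. Whp, statements (a) and (b) hold simultaneously for all $E\in[\omega_N/N,\,cN]$.*

*(a) $\log\mathcal N(E)\le C\sqrt{NE}$.*

*(b) With $s=C\sqrt{E/N}$, every valley $V$ of depth at least $E$ satisfies*

$$\mathcal N_V(E')\ge2\,\mathcal N_V(E'-s)\qquad\text{for all }E'\le E.\tag{4}$$

*In particular $\log\mathcal N_V(E)\ge c\sqrt{NE}$.*

*(c) There is $B_1>0$ such that, for $1/N\le E\le B_1$, the maximum of $\log\mathcal N_V(E)$ over all valleys with depth in $[E,B_1]$ has expectation at most $C\sqrt{NE}$.*

By (4), at least half of the states counted by $\mathcal N_V(E)$ lie in the top window of width $s$. Our statements on cumulative numbers therefore hold for the binned density of states as well.

*Proof.* (a) If $F$ is a spanning tree, then $\mathcal N(E)=2n_F(E)$. Apply (1) and Markov's inequality at dyadic values of $E$.

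(b) We construct spins that are soft in every valley. Take $\lfloor L/4\rfloor^d$ mutually non-adjacent cubes of side three. In a cube with centre $x$, fix a rooted spanning tree of the sites other than $x$.

Call the cube *rigid* if the parent bond of each non-root site is positive and exceeds, by at least $a$, the sum of the absolute values of the other couplings at that site. This can be arranged by letting the tree couplings decrease geometrically from the root and keeping all other couplings at the cube in $[-a,a]$, for a small constant $a$.

When the tree bonds are satisfied, all neighbours of $x$ are equal. Flipping $x$ then changes the energy by $\pm\epsilon_x$, where $\epsilon_x=2|\sum_yJ_{xy}|$.

For $\epsilon\le a$, the cubes are independently rigid with $\epsilon_x\in(\epsilon/2,\epsilon]$ with probability at least $c\epsilon$. By Chernoff's bound, whp there are at least $c_1N\epsilon$ such cubes for every dyadic $\epsilon\in[\sqrt{\omega_N}/N,a]$. We may assume $c_1\le 1$.

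Call such a cube *excited* in a state if a tree bond is unsatisfied or if $x$ has its less favourable sign. Each excited cube offers a flip that lowers the energy by at least $\epsilon/2$. These flips can be made in succession without leaving $V$. A state within $E$ of the bottom therefore has at most $2E/\epsilon$ excited cubes.

Flipping the centre of an unexcited cube excites it and costs at most $\epsilon$. Counting these flips from both ends gives

$$(c_1N\epsilon-2E/\epsilon)\,\mathcal N_V(E'-\epsilon)\le(2E/\epsilon)\,\mathcal N_V(E').$$

The smallest dyadic $\epsilon$ with $c_1N\epsilon^2\ge6E$ gives (4). Iteration gives $\mathcal N_V(E)\ge2^{\lfloor E/s\rfloor}$.

(c) Call $x$ *loose* if $2|\sum_y\pm J_{xy}|\le B_1$ for some choice of signs. This has probability at most $p=2^{2d-1}\rho B_1$. Only loose spins flip in $V$, so the energy above the bottom is a sum of terms $H_U$, one for each cluster $U$ of loose sites.

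All $H_U$ are nonnegative on $V$. Otherwise, follow a path from the bottom until some $H_U$ first becomes negative. The flips in $U$ alone would stay below the lid and end beneath the bottom.

For any $\lambda>0$ we obtain a bound that does not depend on $V$:

$$\log\mathcal N_V(E)\le\lambda E+\sum_U\ \sum_{\emptyset\ne A\subset U}\ \sum_\pm\exp\Big(-2\lambda\Big|\sum_{e\in\partial A}\pm J_e\Big|\Big).$$

For $|U|=k$, integrate over one bond of $\partial A$, which gives a factor $\rho/\lambda$. Away from this bond, $U$ contains at least $(k-2)/(2d+1)$ pairwise non-adjacent sites, and these are loose independently. The expectation of the triple sum is therefore at most

$$\frac{CN}{\lambda}\sum_kC^kp^{(k-2)/(2d+1)},$$

apart from an exponentially small term from $A=\mathbb T$. The series converges for small $B_1$. Take $\lambda=\sqrt{N/E}$. ∎

We now determine the coefficient of $\sqrt N$ for the ground-state valley, with Gaussian couplings. Regard $\nu=\sum_D\nu_D$ as a measure on pairs $(D,K)$, and let $\Lambda_R=[-R,R]^d$. Each droplet has two natural barriers.

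The *free barrier* $b_R$ is the minimum of $\max_t\Delta(A_t)$ over single-flip paths of subsets of $\Lambda_R$ from $\emptyset$ to $D$. It decreases to a finite limit $b$.

The *wired barrier* $w_R$ also allows help from outside. It is defined in the same way, with two changes. Components touching the boundary of $\Lambda_R$ cost no energy, and no component may meet both this boundary and $\Lambda_{R/2}$. Put $w=\liminf_R w_R$. Every finite path is allowed for large $R$, so $w\le b$. Both $b_R$ and $w_R$ are continuous local functions of $K$.

For a barrier function $a\ge0$ and $E\le B$, define

$$\Phi_a(E,B)=\frac{\pi}{\sqrt3}\,\sup\int\sqrt u\,d\nu ,\tag{5}$$

where the supremum is over functions $u\ge0$ with

$$\int u\,d\nu\le E,\qquad\int_{\{a\ge h\}}u\,d\nu\le(B-h)_+\quad\text{for all }h>0.\tag{6}$$

Here $u$ is the energy stored per unit density of droplets. The second condition expresses that droplets with high barriers must be reversed first, while there is still room below the lid. By Jensen's inequality, $\Phi_a$ depends only on the distribution of $a$ under $\nu$.

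Finally, call a site $x$ *$B$-movable* if some finite $A$ has $\Delta(A)\le B$ and $\Delta(A\triangle\{x\})\le B$. Let $B_c$ be the supremum of those $B$ for which these sites $\mu$-almost surely have no infinite cluster.

**Theorem 2.** *Let the couplings be standard Gaussian, and fix $0<E\le B$.*

*(a) For every $\eta>0$, whp*

$$\Phi_b(E,B)-\eta\le N^{-1/2}\log\mathcal N_{V_B}(E)\le\Phi_w(E,B)+\eta .$$

*(b) If $B<B_c$, then $\Phi_b=\Phi_w$, so that $N^{-1/2}\log\mathcal N_{V_B}(E)\to\Phi_b(E,B)$ in probability. Moreover $B_c\ge\sqrt{2\pi}\,2^{1-2d}/(2d-1)$.*

*(c) As $B\to\infty$, both bounds equal $(1+o(1))\,\pi\sqrt{mE/3}$, uniformly in $E\le B$.*

*Proof of (a).* We make three preparations.

*Stability of (5).* If $a'\le a+\eta$ outside a set of $\nu$-mass $\eta$, then

$$\Phi_{a'}\ge\Phi_a-C\sqrt\eta.\tag{7}$$

To see this, take $u$ satisfying (6) for $a$ and set it to zero on the exceptional set. Then remove an amount $\eta$ of $\int u\,d\nu$ (all of it, if less remains), starting from the largest values of $a$. The result satisfies (6) for $a'$. By the Cauchy–Schwarz inequality, $\int\sqrt u\,d\nu$ has dropped by at most $\sqrt{\eta E}+\sqrt{\eta m}$.

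*The Fermi gas count.* Consider numbers $\xi_i\in[0,M]$, of which $(p\xi+o(1))\sqrt N$ lie below each $\xi\le M$. Let $Q(y)$ count the subsets with $\sum\xi_i\le y\sqrt N$. All limit points of $N^{-1/2}\log Q(y)$ lie in

$$\big[\pi\sqrt{py/3}-o_M(1),\ \ \pi\sqrt{py/3}\,\big],\tag{8}$$

where $o_M(1)\to0$ as $M\to\infty$.

For the upper bound, use

$$Q(y)\le e^{\lambda y\sqrt N}\prod_i(1+e^{-\lambda\xi_i}),\qquad\int_0^\infty\log(1+e^{-\lambda\xi})\,d\xi=\frac{\pi^2}{12\lambda},$$

with $\lambda=\pi\sqrt{p/12y}$. For the lower bound, include each $i$ independently with probability $1/(1+e^{\lambda\xi_i})$. By Chebyshev's inequality, a typical outcome obeys the energy constraint and has probability at most $\exp[-\sqrt N(p\pi^2/6\lambda-o_M(1)-o(1))]$. The number of typical outcomes gives (8).

*Soft droplets.* Fix $k$, $M$ and $R>2k$, and put $\delta=M/\sqrt N$. A *soft droplet* is a translate $D+x$ of a shape with $|D|\le k$ and $\Delta(D+x)\le\delta$. Its *box* is $x+\Lambda_R$.

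Sort the soft droplets into classes according to the interval $[j\eta,(j+1)\eta)$ that contains $b_R$, or alternatively $w_R$. The intervals above $B$ are merged into one class. We choose $\eta$ so that no positive endpoint is an atom under $\nu$. By Lemma 3, the numbers $\sqrt N\Delta$ in class $j$ satisfy the hypothesis of (8) in probability, with $p$ equal to the $\nu$-mass $p_j$ of the class.

Call a soft droplet *isolated* if no other connected set with at most $\log^2N$ sites and $\Delta\le N^{-1/3}$ meets $x+\Lambda_{3R}$. The boxes of isolated droplets are disjoint and non-adjacent.

If isolation fails, the empty set, the droplet and the other set show three patterns on two bonds within distance $C\log^2N$ of $x$. By Lemma 1, the expected number of non-isolated soft droplets is at most $N^{1/3}(\log N)^C=o(\sqrt N)$.

*Lower bound.* Use the classes of $b_R$. Let $a'$ be the upper endpoint of the class, and put $a'=\infty$ for $|D|>k$. Choose energies $y_j$ for the classes that satisfy (6) for $a'$. From each class choose a set of isolated droplets with total energy at most $y_j$.

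Reverse them in order of decreasing $j$, each along an optimal path in its box. While class $j$ is being reversed, the energy is at most

$$\sum_{i\ge j}y_i+(j+1)\eta\le B.$$

The final state thus lies in $V_B$ and has energy at most $E$.

By (8), with $M\to\infty$ and optimal $y_j$, these states give the exponent $\Phi_{a'}$. For large $k$ and $R$ we have $a'\le b+2\eta$ outside a set of mass $2\eta$. Now (7) gives the lower bound.

*Upper bound: irregular components.* Call a soft droplet *exposed* if an admissible set of at least $R/2$ sites meets its box.

Raising one coupling by at most $1/2$ turns a set admissible for the lid $B$ into one admissible for $B+1$. Averaging (2) over $s\in[0,1]$ therefore gives

$$\mu_L(\Delta(D)\le\delta,\ \text{exposed})\le\delta\,\mu_L\big(e^{|K_e|/2};\ \text{exposed for the lid }B+1\big)\le C\delta e^{-cR}.$$

The last step uses the Cauchy–Schwarz inequality and Lemma 4.

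Call an admissible set *regular* if it is a soft droplet that is isolated and not exposed. Let $\Sigma$ be the sum of $e^{-\eta\sqrt N\Delta(X)}$ over all other admissible sets $X$. Lemma 4 controls those with $|X|>k$ or $\Delta(X)>\delta$. Altogether,

$$N^{-1/2}\,\mathbb E\Sigma\le C\eta^{-1}\big(e^{-ck}+e^{-\eta M/2}\big)+C_kMe^{-cR}+o(1).$$

Choose $k$ and $M$, and then $R$, so large that this is below $\eta^2$. The number of possible collections of irregular components of a state in $V_B$ is at most $e^{\eta B\sqrt N+\Sigma}$. With probability at least $1-\eta$, this is at most $e^{(B+1)\eta\sqrt N}$.

*Upper bound: the barrier constraint.* Let $A\in V_B$ and $h>0$. Let $D_i$ be the regular components of $A$ with $w_R\ge h$. Denote their boxes by $Q_i$ and their total energy by $W$. We claim that whp, for all $A$ and $h$,

$$W\le(B-h)_++2\zeta,\qquad\zeta=N^{-1/7}.\tag{9}$$

Assume $W>2\zeta$, and take a path $\emptyset=A_0,\dots,A_n=A$ in $V_B$. Call $Q_i$ *quiet* at time $t$ if $A_t\cap Q_i$ is either $\emptyset$ or $D_i$.

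By isolation and Lemma 4, a box that is not quiet meets a component of $A_t$ with energy above $N^{-1/3}$. There are at most $BN^{1/3}$ such components, and each meets at most $\log^2N$ boxes. At any time, the $D_i$ whose boxes are not quiet thus carry a total energy of at most $BMN^{-1/6}\log^2N=o(\zeta)$.

Let $W_t$ be the total energy of those $D_i$ that are components of $A_t$. It changes by at most $\delta$ in each step. Let $s$ be the last time with $W_s\le W-\zeta$. Then $W_t\ge W-\zeta-\delta$ for all $t\ge s$.

The $D_i$ that are not components of $A_s$ carry energy at least $\zeta$. One of them therefore has a quiet box at both times $s$ and $n$, so that

$$A_s\cap Q_i=\emptyset,\qquad A_n\cap Q_i=D_i.$$

Since $D_i$ is not exposed, the path $(A_t\cap Q_i)_{t\ge s}$ is allowed in the definition of $w_R$. At some time $t\ge s$, the components of $A_t$ in the interior of $Q_i$ thus have total energy at least $h$. At that time the droplets $D_j$ with $j\ne i$ contribute at least $W-\zeta-2\delta$, and all further components have nonnegative energy. Hence

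$$B\ge h+W-\zeta-2\delta,$$

which proves (9).

*Upper bound: conclusion.* Use the classes of $w_R$. Let $a$ be the lower endpoint of the class, and put $a=\infty$ for $|D|>k$. For a state counted by $\mathcal N_{V_B}(E)$, the energies $y_j$ of its regular components in these classes satisfy (6) up to $o(1)$, by (9).

Round the $y_j$ up to a fine fixed grid, which leaves boundedly many cases, and apply (8) to each. As the grid is refined, the exponent for the regular components is at most $\Phi_a$.

For large $R$ we have $\min(w,B)\le a+2\eta$ outside a set of mass $2\eta$. Since $\Phi_w$ depends only on $\min(w,B)$, (7) gives $\Phi_a\le\Phi_w+C\sqrt\eta$. Add the irregular components and let $\eta\to0$.

*Proof of (b).* Take $B+\delta_0<B_c$. The first inequality in (3) passes to the limit as

$$\nu_D(f)\le\mu\big(\chi(t)f(K^t)r_t\big),$$

where $\chi$ is the tent function on $[0,\delta_0]$. As an inequality between measures, it holds for all measurable $f\ge0$. If the $B$-movable sites percolate for $K^t$, with $t\le\delta_0$, then the $(B+\delta_0)$-movable sites percolate for $K$. Hence the $B$-movable clusters are finite $\nu$-almost everywhere.

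Suppose $w<B$. Take a large $R$ with $w_R<B$, and an optimal wired path. Every site of $\Lambda_{R/2}$ that flips on this path is $B$-movable, as one sees from the component that contains it just before or just after the flip.

Let $U$ be the union of the movable clusters meeting $D$. For large $R$ its neighbours lie in $\Lambda_{R/2}$, so they never flip. Restricting the path to $U$ thus gives a free path of no greater energy, and $b\le w_R$. It follows that $\min(b,B)=\min(w,B)$ almost everywhere, and $\Phi_b=\Phi_w$.

A $B$-movable site satisfies $2|\sum_y\pm K_{xy}|\le B$ for some signs, which is a condition on the independent $|K_e|$. On a self-avoiding path, the bond from each site to the next meets no earlier site. Integrating these bonds in reverse order, $n$ successive sites satisfy the condition with probability at most $(2^{2d-1}B/\sqrt{2\pi})^n$. There are at most $2d(2d-1)^{n-1}$ such paths from the origin, which gives the bound on $B_c$.

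*Proof of (c).* The Cauchy–Schwarz inequality gives $\Phi_w\le\pi\sqrt{mE/3}$. Taking $u$ constant on $\{b\le\sqrt B\}$ gives

$$\Phi_b\ge\pi\sqrt{\nu(b\le\sqrt B)\,\min(E,B-\sqrt B)/3}.$$

Since $b$ is finite, $\nu(b\le\sqrt B)\to m$. ∎

We can now compare the local with the global density. Their ratio was proposed in [2] as the chance that a random search finds the ground-state valley.

**Corollary.** *For Gaussian couplings and every fixed $B>0$, whp $\mathcal N_{V_B}(B)/\mathcal N(B)\le e^{-c(B)\sqrt N}$.*

*Proof.* Without barrier constraints, the lower-bound construction gives

$$\log\mathcal N(B)\ge\big(\pi\sqrt{mB/3}-o(1)\big)\sqrt N.$$

On the other hand, $\Phi_w(B,B)\le\pi\sqrt{\nu(w<B)B/3}$. It remains to show that $\nu(w\ge B)>0$.

Repeat the construction of a rigid cube with the centre replaced by two neighbouring sites $D$, joined by a bond so strong that it is locked. With probability at least $c\delta$, this arrangement occurs and $\Delta(D)\le\delta$. It therefore has positive $\nu_D$-mass. Flipping either site of $D$ changes the energy by more than $B$, so $w\ge B$ there. ∎

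Finally we turn to the occupation probability, that is, the Boltzmann distribution at temperature $T$ restricted to a valley.

**Theorem 3.** *Let $\omega_N\to\infty$. Statements (a) and (b) hold whp for general couplings.*

*(a) In every valley of depth $B\in[\omega_N/N,cN]$, and at every $T\ge C\sqrt{B/N}$, the probability of lying more than $j\sqrt{B/N}$ beneath the lid is at most $Ce^{-cj}$.*

*(b) In a ground-state valley of depth at most $cN$, at $T\ge\omega_N/N$, the excitation energy is at most $CNT^2$ with probability $1-o(1)$.*

*(c) Let the couplings be Gaussian, $0<B<B_c$ and $T=\theta/\sqrt N$. The excitation energy in $V_B$ converges in probability to*

$$U(\theta)=\operatorname*{arg\,max}_{0\le E\le B}\big[\Phi_b(E,B)-E/\theta\big].$$

*The function $U$ is continuous and nondecreasing. There is $\theta_c\in(0,\infty)$ such that $0<U(\theta)<B$ for $0<\theta<\theta_c$, and $U(\theta)=B$ for $\theta\ge\theta_c$.*

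*Proof.* (a) Take $E=B$ in (4), and $T\ge2s$. The states between $is$ and $(i+1)s$ beneath the lid have probability at most

$$2^{-i}e^{(i+1)s/T}\le\sqrt e\,(\sqrt e/2)^i.$$

Sum this geometric series.

(b) The partition function is at least one. By Theorem 1(a), the states with energies in $[E,2E]$ have total weight at most $\exp(C\sqrt{NE}-E/T)$. Sum over dyadic $E\ge C'NT^2$, with $C'$ large.

(c) We show that $\Phi(E)=\Phi_b(E,B)$ is strictly concave. In the variable $v=\sqrt u$, the constraints (6) define a closed bounded convex subset of $L^2(\nu)$, and (5) is linear. A maximiser therefore exists.

The set $\{b=0\}$ contains the single spins of zero energy. By the rigid cubes it has mass $m_0>0$. Energy stored there enters only the first constraint in (6), so this constraint is saturated.

Maximisers for $E_1\ne E_2$ are therefore different. Their midpoint in the variable $v$ satisfies the barrier constraints and uses strictly less energy than $(E_1+E_2)/2$. Storing the remainder on $\{b=0\}$ increases (5), which proves strict concavity.

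Storing additional energy on $\{b=0\}$ also gives

$$\Phi(E)\ge\pi\sqrt{m_0E/3},\qquad \Phi'(B^-)\ge\frac\pi2\sqrt{\frac{m_0}{3B}} .$$

Moreover $\Phi$ is continuous on $[0,B]$. Thus $U$ is unique, continuous, nondecreasing and positive, and it equals $B$ exactly when $\theta\ge\theta_c:=1/\Phi'(B^-)$.

By monotonicity in $E$, the convergence in Theorem 2(b) is uniform on $[0,B]$. Splitting the partition function into finitely many energy windows shows that the weight outside any neighbourhood of $U(\theta)$ is smaller than the total by a factor $e^{-c\sqrt N}$. ∎

## 4 Summary

The subexponential growth observed in [2] holds rigorously, with exponent $1/2$, for the global density, for the ground-state valley under any lid, and for all sufficiently shallow valleys. The larger fitted exponents do not describe the low-energy limit of large systems. No valley of depth $B$ holds the system near its bottom at temperatures much above $\sqrt{B/N}$, and for the ground-state valley this scale is attained.

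For Gaussian couplings and $B<B_c$, the LDOS of the ground-state valley is given exactly, to leading exponential order, by the barrier distribution through (5). This answers the question on trapping in that range. A sharp transition exists at $T=\theta_c/\sqrt N$, but the energy reaches the lid continuously and does not jump.

Two points remain open. For $B\ge B_c$ we have two bounds that agree asymptotically as $B\to\infty$, but we have not proved that they are equal. This would follow from $w=b$, which says that excitations arriving from far away never lower the barrier of a droplet. Our explicit lower bound on $B_c$ is small. Second, for valleys other than that of the ground state, the matching upper bound on the LDOS is proved only at small depth.

## References

[1] P. Sibani and P. Schriver, Phys. Rev. B **49** (1994) 6667.

[2] T. Klotz, S. Schubert and K. H. Hoffmann, Eur. Phys. J. B **2** (1998) 313; arXiv:cond-mat/9710146.

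[3] P. Sibani, arXiv:cond-mat/9706232.

[4] J. C. Schön and P. Sibani, Europhys. Lett. **49** (2000) 196.

[5] D. Barettin and P. Sibani, arXiv:1104.1780.

[6] Z. Burda, A. Krzywicki, O. C. Martin and Z. Tabor, arXiv:cond-mat/0512419.

[7] P. W. Anderson, B. I. Halperin and C. M. Varma, Phil. Mag. **25** (1972) 1; W. A. Phillips, J. Low Temp. Phys. **7** (1972) 351.

[8] C. Dasgupta, S.-k. Ma and C.-K. Hu, Phys. Rev. B **20** (1979) 3837.

[9] D. S. Fisher and D. A. Huse, Phys. Rev. B **38** (1988) 386; C. Monthus and P. Le Doussal, arXiv:cond-mat/0407289.

[10] H. A. Bethe, Phys. Rev. **50** (1936) 332.

[11] C. M. Newman and D. L. Stein, Commun. Math. Phys. **224** (2001) 205; arXiv:2611.31584.

[12] R. Beier and B. Vöcking, SIAM J. Comput. **35** (2006) 855.

[13] H. Röglin and S.-H. Teng, Proc. 50th FOCS (2009) 681.

[14] *The Edwards-Anderson model in large dimension*, arXiv:2612.39737.

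[15] A. Pajor, *Sous-espaces $\ell_1^n$ des espaces de Banach* (Hermann, Paris, 1985).

[16] L. A. Caffarelli, Commun. Math. Phys. **214** (2000) 547.

[17] T. E. Harris, Proc. Cambridge Philos. Soc. **56** (1960) 13.
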